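\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\divf}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An energy identity for accelerating fronts]
{An energy identity for accelerating fronts in semilinear wave equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Galv\~ao-Sousa and Jerrard that well-prepared solutions of
$\e\Box u+\frac1\e F'(u)+\kappa f(u)=0$, where $F=\frac12f^2$ is a double-well potential, have interfaces that follow a timelike hypersurface of prescribed mean curvature in a Lorentzian manifold. The proof consists of one pointwise identity and one application of Gr\"onwall's inequality. It gives the same rates, uniformly in time, and does not require the hypersurface to start from rest.
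\end{abstract}
\maketitle

\section{introduction}

This paper is about the motion of fronts in bistable wave equations. The model case is
\beq\label{model}
\e(u_{tt}-u_{xx})+\frac1\e(u^2-1)(2u-\e\kappa)=0,\qquad \kappa>0.
\eeq
For small $\e$, a front joining the states $-1$ and $1$ has width of order $\e$, and the bias $\kappa$ drives it along a hyperbola $x^2-t^2=\kappa^{-2}$. More generally, on a Lorentzian manifold $(N,{\bf h})$ one can pose the equation
\beq\label{nlw}
\e\Box_{\bf h}u+\frac1\e F'(u)+\kappa f(u)=0,\qquad F=\tfrac12f^2,
\eeq
with $F$ a double-well potential and $\kappa$ a smooth function. Equation \eqref{model} corresponds to $f(u)=1-u^2$. Galv\~ao-Sousa and Jerrard \cite{gj} proved that, given a timelike hypersurface $\Gamma$ of mean curvature $-\kappa$, there are initial data for which the interface of $u$ follows $\Gamma$ for as long as $\Gamma$ is smooth. Our purpose is to give a simpler proof of their theorem.

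Such fronts appear in physics as the walls of vacuum bubbles \cite{col}. For $\kappa=0$ in Minkowski space, their law of motion was derived formally by Neu \cite{neu}, obtained under additional hypotheses on the limit by Bellettini, Novaga and Orlandi \cite{bno}, and proved by Jerrard \cite{j}. The proof in \cite{gj} builds on \cite{j}. It passes to modified normal coordinates near $\Gamma$ and studies a weighted energy minus the energy of an optimal interface. This difference has no sign. To show that it is nearly coercive, one proves stability lemmas on normal segments, sorts the segments into good and bad ones, and estimates three coupled functionals. The outcome is then matched with an exterior estimate in the original coordinates, and the process is iterated over short time intervals. El Smaily and Jerrard \cite{ej} derive finer information from the same estimates. A second approach, due to del Pino, Jerrard and Musso \cite{djm}, treats $\kappa=0$ in Minkowski space by linearizing about a high-order approximate solution. It describes the solution much more precisely than we do here.

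We need none of these steps. We extend the unit normal of $\Gamma$ to a vector field $\xi$ and estimate the quantity
\[
p=\e\nabla u-f(u)\,\xi
\]
on the whole of each time slice. It solves a first-order system whose coefficients are of size $1/\e$. If the energy of $p$ is measured along a timelike field orthogonal to $\xi$, then all of the large terms cancel exactly. The energy density is a sum of squares, so coercivity is a pointwise fact.

Several ingredients are borrowed. Completing the square in this way is the device of Bogomol'nyi \cite{bog} and of Modica and Mortola \cite{mm}. The field $\xi$, whose length drops quadratically away from the interface, is taken from the relative entropy proof of Fischer, Laux and Simon \cite{fls} for the parabolic Allen--Cahn equation, which has antecedents in \cite{js,fh}. Our energy is a Lorentzian counterpart of their functional. Weighting by the squared distance comes from \cite{j}. The idea of leaving $\kappa$ out of the energy, and of controlling the resulting error by the normal component of $p$, comes from \cite{gj}. Contracting a stress-energy tensor with a timelike field is classical \cite{he}. What we add is the identity of Lemma \ref{L.id}, which makes these ideas work together for the wave equation.

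Section \ref{S:1d} displays the cancellation for \eqref{model}; nothing later depends on it. The theorem is stated in Section \ref{S:statement}. Section \ref{S:fields} constructs two vector fields from the distance function to $\Gamma$, whose standard properties are checked in Section \ref{S:dist}. The energy estimate is in Section \ref{S:energy}, and the theorem is deduced in Section \ref{S:proof}.

\section{the one-dimensional equation}\label{S:1d}

In the coordinates $(t,x)=(r\sinh\theta,r\cosh\theta)$, equation \eqref{model} reads
\[
\e\Big(\frac{u_{\theta\theta}}{r^2}-u_{rr}-\frac{u_r}r\Big)+\frac1\e ff'+\kappa f=0,\qquad f=f(u)=1-u^2 .
\]
Let $\eta(r)\in[0,1]$ be a bump function that equals $1$ only at $r=1/\kappa$, where $\eta''<0$. Put
\[
a=\frac{\e u_\theta}r,\qquad b=\e u_r-\eta f,\qquad w=1-\eta^2,\qquad m=\eta'+\frac\eta r-\kappa .
\]
The equation and the definitions give
\begin{align*}
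a_\theta&=(rb)_r+\frac{rf'}\e(\eta b-wf)+rmf,\\
b_\theta&=(ra)_r-\frac{rf'}\e\,\eta a,\qquad\qquad (wF)_\theta=\frac{rf'}\e\,wfa .
\end{align*}
Multiply these by $ra$, $rb$ and $r$ respectively, and add. The terms containing $1/\e$ disappear, leaving
\[
\partial_\theta\Big[\frac r2\big(a^2+b^2+wf^2\big)\Big]=(r^2ab)_r+r^2mfa .
\]
Since $m(1/\kappa)=0$, we have $m^2\le Cw$. So for bounded $r$, the last term is controlled by the density on the left, uniformly in $\e$. We now carry out this computation in general.

\section{statement of main theorem}\label{S:statement}

\subsection{the Lorentzian manifold}
Let $N=\R^{1+n}$, with points $x=(t,x')$ and $t=x^0$. We write $\Sigma_t=\{x^0=t\}$ and $N_T=\{|x^0|<T\}$. Let ${\bf h}=\ip\cdot\cdot$ be a smooth metric such that, for some $c_1>0$,
\beq\label{metric}
h_{00}\le-c_1,\qquad h_{0i}=0,\qquad (h_{ij})\ge c_1(\delta_{ij}),\qquad |h_{\alpha\beta}|\le c_1^{-1}.
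\eeq
Here $1\le i,j\le n$. Greek indices run from $0$ to $n$, are summed when repeated, and are raised and lowered with ${\bf h}$. The symbols $\nabla$ and $\divf$ refer to ${\bf h}$, and
\[
\Box_{\bf h}=-\divf\nabla,\qquad \divf Y=\frac1{\sqrt{-h}}\,\partial_\alpha(\sqrt{-h}\,Y^\alpha),\qquad h=\det(h_{\alpha\beta}).
\]
Norms $|\cdot|$ and integrals are Euclidean, and $Du=(\partial_0u,\dots,\partial_nu)$. We write $A\approx B$ if $C^{-1}B\le A\le CB$. Thus $|\nabla u|\approx|Du|$.

\subsection{the semilinear wave equation}
In \eqref{nlw}, the functions $\kappa:N\to\R$ and $F:\R\to\R$ are smooth, and
\beq\label{well}
F(s)>0\ \text{ for }|s|\ne1,\qquad F(s)\approx(1-|s|)^2\ \text{ for }|s|\le2 .
\eeq
Hence $2F(s)=(1-s^2)^2G(s)$ with $G$ smooth and positive, and we set $f(s)=(1-s^2)\sqrt{G(s)}$. Then $f$ is smooth, $F=\frac12f^2$ and $F'=ff'$. (In \cite{gj}, $F'$ and $f$ are called $f_0$ and $f_1$.)

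The profile $q$ is defined by $q'=f(q)$, $q(0)=0$. Since $f(s)\approx1-|s|$ on $[-1,1]$, it satisfies
\beq\label{decay}
|q(s)-\sign s|+|q'(s)|\le Ce^{-c|s|}.
\eeq

\subsection{the hypersurface of prescribed mean curvature}
Let $I\subset N_{T^*}$ be a bounded open set whose boundary $\Gamma=\partial I\cap N_{T^*}$ is a smooth embedded timelike hypersurface, with $I$ on one side. Let $\nu$ be the unit normal pointing into $I$. As in \cite{gj}, the mean curvature is the trace over $T\Gamma$ of the form $(Y,Z)\mapsto\ip\nu{\nabla_YZ}=-\ip{\nabla_Y\nu}Z$, and we assume that it equals $-\kappa$. In other words,
\beq\label{pmc}
\divf_\Gamma\nu=\kappa\qquad\text{on }\Gamma .
\eeq

\subsection{main theorem}
Let $\sign_I$ be $1$ in $I$ and $-1$ elsewhere.

\begin{theorem}\label{T}
Let $0<T_0<T^*$.

{\rm(i)} There is a neighborhood $N'$ of $\Gamma\cap N_{T_0}$ in which the problem
\beq\label{eik}
d_\Gamma=0\ \text{ on }\Gamma,\qquad \ip{\nabla d_\Gamma}{\nabla d_\Gamma}=1,\qquad d_\Gamma>0\ \text{ in }I\cap N'
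\eeq
has exactly one smooth solution. This solution is bounded away from zero outside any neighborhood of $\Gamma$.

{\rm(ii)} Let $\delta=|d_\Gamma|$ in $N'$ and $\delta=1$ elsewhere. For each $\e\in(0,1]$ there are smooth data $(u_0,u_1)$, equal to $(-1,0)$ outside a compact set, such that every smooth solution of \eqref{nlw} in $N_{T_0}$ with $(u,\partial_tu)=(u_0,u_1)$ on $\Sigma_0$ satisfies
\beq\label{main}
\int_{\Sigma_t}|u-\sign_I|^2\le C\e,\qquad
\int_{\Sigma_t}\delta^2\Big(\e|Du|^2+\frac1\e F(u)\Big)\le C\e^2
\eeq
for all $|t|<T_0$. The constant depends only on ${\bf h},F,\kappa,\Gamma$ and $T_0$.
\end{theorem}

Integrating \eqref{main} in $t$ gives the main theorem of \cite{gj} (Theorem 3.2 in the arXiv version). That theorem also assumes that $\Gamma$ is orthogonal to $\Sigma_0$, which we do not need. Nonzero initial velocities were already allowed in the setting of \cite{j}. As in \cite{gj}, the existence of a smooth solution is a hypothesis.

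\section{two adapted vector fields}\label{S:fields}

\subsection{the distance function}
The following facts about the normal exponential map are proved in Section \ref{S:dist}.

\begin{proposition}\label{P.dist}
Part {\rm(i)} of Theorem \ref{T} holds for a bounded open set $N'\supset\Gamma\cap\overline{N}_{T_0}$. The function $d=d_\Gamma$ is bounded, vanishes only on $\Gamma$, and satisfies $\sign d=\sign_I$ in $N'\setminus\Gamma$. For some $\rho>0$,
\beq\label{compact}
\{x\in N'\cap\overline N_{T_0}:|d(x)|\le2\rho\}\quad\text{is compact}.
\eeq
Finally,
\beq\label{lapd}
|\divf\nabla d-\kappa|\le C|d|\qquad\text{in }N'.
\eeq
\end{proposition}

\subsection{a normal field and a timelike field}
Let
\[
\eta(s)=\exp\Big(\frac{-s^2}{\rho^2-s^2}\Big)\ \text{ for }|s|<\rho,\qquad \eta(s)=0\ \text{ otherwise},
\]
and fix $\chi\in C_c^\infty(-2\rho,2\rho)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\rho,\rho]$. Define
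\beq\label{fields}
\xi=\eta(d)\nabla d,\qquad X=\partial_t-\chi(d)\,(\partial_td)\,\nabla d
\eeq
in $N'$, and $\xi=0$, $X=\partial_t$ elsewhere. By \eqref{compact}, both fields are smooth on $\overline N_{T_0}$. Put
\[
w=1-\ip\xi\xi .
\]

\begin{lemma}\label{L.fields}
On $\overline N_{T_0}$, the field $X$ is timelike, future-directed and tangent to $\Gamma$, and
\beq\label{alg}
\nabla_\alpha\xi_\beta=\nabla_\beta\xi_\alpha,\qquad \ip X\xi=0,\qquad Xw=0 .
\eeq
On each compact subset of $\overline N_{T_0}$,
\beq\label{size}
w\approx\delta^2,\qquad |\kappa-\divf\xi|\le C\delta .
\eeq
\end{lemma}

\begin{proof}
Outside $N'$ all of this is clear. In $N'$, the eikonal equation gives
\[
\ip XX=h_{00}-\chi(2-\chi)(\partial_td)^2<0,\qquad \ip X{\partial_t}=h_{00}-\chi\,(\partial_td)^2<0,
\]
as well as $w=1-\eta(d)^2$ and $Xd=(1-\chi)\partial_td$. So $Xd=0$ where $|d|\le\rho$, which proves the tangency and the last two identities in \eqref{alg}. The first holds because $\xi$ is the gradient of a function of $d$. For \eqref{size}, note that $1-\eta(s)^2\approx s^2$ for bounded $s$, and that each term on the right of
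\[
\divf\xi-\kappa=\eta'(d)+\eta(d)(\divf\nabla d-\kappa)+(\eta(d)-1)\kappa
\]
is $O(|d|)$, by \eqref{lapd} and since $\eta(0)=1$, $\eta'(0)=0$.
\end{proof}

\section{the weighted energy estimate}\label{S:energy}

Given a smooth solution $u$ of \eqref{nlw} in $N_{T_0}$, define
\[
p=\e\nabla u-f(u)\,\xi,\qquad z=\e(u-\sign_I),
\]
and
\beq\label{density}
e_\e(u)=|p|^2+wF(u)+z^2,\qquad \zeta(t)=\int_{\Sigma_t}e_\e(u).
\eeq
Fix $R$ such that $I\cup N'\subset\{|x'|<R\}$. The theorem will follow from this stability estimate.

\begin{proposition}\label{P.energy}
If $(u,\partial_tu)=(-1,0)$ on $\Sigma_0\cap\{|x'|\ge R\}$, then
\[
\zeta(t)\le C\zeta(0)\qquad\text{for }|t|<T_0,
\]
with $C$ independent of $u$ and $\e$.
\end{proposition}

\subsection{differential energy identity}
We take the usual stress-energy tensor of a scalar field, with $p$ in place of the gradient and $wF$ in place of the potential:
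\[
S_{\alpha\beta}=p_\alpha p_\beta-h_{\alpha\beta}\Big(\frac12\ip pp+wF(u)\Big).
\]
(For a Euclidean metric and $|u|\le 1$, the expression in parentheses is $\e$ times the relative entropy density of \cite{fls}.)

\begin{lemma}\label{L.id}
Every smooth solution of \eqref{nlw} satisfies
\beq\label{id}
X^\beta\nabla^\alpha S_{\alpha\beta}=(\kappa-\divf\xi)\,f(u)\,\ip pX .
\eeq
\end{lemma}

\begin{proof}
We write $f,f',F$ for $f(u),f'(u),F(u)$. Since $\e\nabla u=p+f\xi$,
\[
\nabla_\alpha p_\beta=\e\nabla_\alpha\nabla_\beta u-f\,\nabla_\alpha\xi_\beta-\frac{f'}\e(p_\alpha+f\xi_\alpha)\xi_\beta .
\]
Take the trace, using \eqref{nlw} in the form $\e\divf\nabla u=\frac1\e ff'+\kappa f$. Then take the antisymmetric part, using \eqref{alg}. The results are
\begin{align}
\divf p&=\frac{f'}\e\big(wf-\ip p\xi\big)+(\kappa-\divf\xi)f,\label{divp}\\
\nabla_\alpha p_\beta-\nabla_\beta p_\alpha&=\frac{f'}\e(\xi_\alpha p_\beta-p_\alpha\xi_\beta).\label{curlp}
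\end{align}
By the product rule,
\beq\label{product}
X^\beta\nabla^\alpha S_{\alpha\beta}=(\divf p)\ip pX+p^\alpha X^\beta(\nabla_\alpha p_\beta-\nabla_\beta p_\alpha)-X(wF).
\eeq
Because $\ip X\xi=0$, we have
\beq\label{Xu}
\e Xu=\ip pX .
\eeq
From \eqref{curlp}, \eqref{Xu} and \eqref{alg} we get
\[
p^\alpha X^\beta(\nabla_\alpha p_\beta-\nabla_\beta p_\alpha)=\frac{f'}\e\ip p\xi\ip pX,\qquad
X(wF)=\frac{f'}\e\,wf\,\ip pX .
\]
Insert these and \eqref{divp} in \eqref{product}. The terms containing $f'/\e$ cancel, and \eqref{id} remains.
\end{proof}

\subsection{integrating the identity}

\begin{proof}[Proof of Proposition \ref{P.energy}]
{\bf Step 1.} We first reduce to a fixed compact set. We use finite propagation speed for linear equations \cite[Theorem 3.2.11]{bgp}: on a globally hyperbolic manifold, a smooth solution of $\Box_{\bf h}v+Vv=0$, with $V$ smooth and with compactly supported Cauchy data, is supported in the causal future and past of the support of the data.

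By \eqref{metric}, causal curves satisfy $|dx'/dt|\le1/c_1$, so $N_{T_0}$ is globally hyperbolic with Cauchy hypersurface $\Sigma_0$. Since $f(-1)=0$, the function $v=u+1$ solves an equation of the above form. Hence $u=-1$ outside
\[
K=\{|t|\le T_0,\ |x'|\le R+T_0/c_1\},
\]
and $p$, $S$ and $z$ vanish there. The set $K$ does not depend on $u$ or $\e$. All constants below are determined by ${\bf h},\kappa,\xi$ and $X$ on $K$.

{\bf Step 2.} Define the current
\[
J^\alpha=S^{\alpha\beta}X_\beta-\frac12z^2X^\alpha .
\]
We claim that
\beq\label{coercive}
-J^0\approx e_\e(u)\qquad\text{in }K\cap N_{T_0}.
\eeq
At a given point, take an ${\bf h}$-orthonormal basis $E_0,\dots,E_n$ with $E_0=\partial_t/\sqrt{-h_{00}}$. Let $(a,Y)\in\R\times\R^n$ be the components of $X$ in this basis, and $(-b,P)$ those of $p$. Then
\[
-\sqrt{-h_{00}}\,J^0=\ip J{E_0}=\frac a2\big(b^2+|P|^2\big)+b\,P\cdot Y+a\Big(wF(u)+\frac12z^2\Big).
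\]
Since $X$ is timelike and future-directed, $a-|Y|\ge c>0$ on $K$. Also $|b\,P\cdot Y|\le\frac12|Y|(b^2+|P|^2)$ and $b^2+|P|^2\approx|p|^2$. This proves \eqref{coercive}.

{\bf Step 3.} Off $\Gamma$ we have $Xz=\ip pX$ by \eqref{Xu}. So Lemma \ref{L.id} gives
\[
\divf J=(\kappa-\divf\xi)f(u)\ip pX+S^{\alpha\beta}\nabla_\alpha X_\beta-z\ip pX-\frac12z^2\divf X .
\]
By \eqref{size}, the first term is at most $C\sqrt{wF(u)}\,|p|$ in absolute value. Moreover $|S|\le C(|p|^2+wF(u))$. Therefore
\beq\label{divJ}
|\divf J|\le Ce_\e(u)\qquad\text{off }\Gamma .
\eeq

Apply the divergence theorem between $\Sigma_0$ and $\Sigma_t$, on each side of $\Gamma$. The jump of $J$ across $\Gamma$ is a multiple of $X$, which is tangent to $\Gamma$, so the two fluxes through $\Gamma$ cancel. Thus
\[
\int_{\Sigma_t}\sqrt{-h}\,J^0-\int_{\Sigma_0}\sqrt{-h}\,J^0=\int_0^t\!\int_{\Sigma_s}\sqrt{-h}\,\divf J\ ds .
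\]
With \eqref{coercive} and \eqref{divJ}, this yields
\[
\zeta(t)\le C\zeta(0)+C\Big|\int_0^t\zeta(s)\,ds\Big|,
\]
and Gr\"onwall's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T}}\label{S:proof}

Part (i) is contained in Proposition \ref{P.dist}. We prove part (ii).

\subsection{construction of initial data}
Following \cite{gj}, we truncate the profile. Let
\[
U=\chi(d)\,q(d/\e)+(1-\chi(d))\sign d\quad\text{in }N',\qquad U=\sign_I\quad\text{elsewhere}.
\]
By Proposition \ref{P.dist}, $U$ is smooth in $N_{T_0}$, and $U=-1$ for $|x'|\ge R$. Set $(u_0,u_1)=(U,\partial_tU)|_{\Sigma_0}$, so that $u=U$ and $Du=DU$ on $\Sigma_0$.

\subsection{the initial energy}
On $\Sigma_0$, the density $e_\e(u)$ vanishes outside the compact set $A=\{x\in\Sigma_0\cap N':|d|\le2\rho\}$. In the part of $A$ where $|d|\le\rho$, the equation $q'=f(q)$ gives
\[
p=(1-\eta(d))\,q'(d/\e)\,\nabla d .
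\]
In the rest of $A$ we have $p=\e\nabla U$ and $|d|\ge\rho$. In both cases \eqref{decay} shows that $|p|\le C|d|e^{-c|d|/\e}$. Also, by \eqref{well} and \eqref{decay},
\[
F(U)+|U-\sign_I|^2\le Ce^{-2c|d|/\e}.
\]
Since $w\le Cd^2$, it follows that
\[
e_\e(u)\le C(d^2+\e^2)\,e^{-2c|d|/\e}\qquad\text{on }A .
\]
The restriction of $d$ to $\Sigma_0$ has no critical points, because
$\sum_{i,j}h^{ij}\partial_id\,\partial_jd=1-h^{00}(\partial_td)^2\ge1$.
We may therefore cover $A$ by finitely many relatively compact charts of $\Sigma_0$ in which $d$ is a coordinate. This gives
\beq\label{zeta0}
\zeta(0)\le C\int_\R(s^2+\e^2)\,e^{-2c|s|/\e}\,ds\le C\e^3 .
\eeq

\subsection{conclusion of proof}
Proposition \ref{P.energy} and \eqref{zeta0} imply that $\zeta(t)\le C\e^3$ for $|t|<T_0$. The term $z^2$ in \eqref{density} gives the first estimate in \eqref{main}. For the second, $\e\nabla u=p+f(u)\xi$ and \eqref{size} show that
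\[
\delta^2\big(\e^2|Du|^2+F(u)\big)\le C\delta^2\big(|p|^2+F(u)\big)\le Ce_\e(u)
\]
in $K\cap N_{T_0}$, and the left-hand side vanishes outside $K$. Integrate over $\Sigma_t$ and divide by $\e$. \qed

\begin{remark}
The three complements listed after the theorem in \cite{gj} also follow. Stability for more general data is Proposition \ref{P.energy}. The bound $\int_{\Sigma_t}|Xu|^2\le C\e$ follows from \eqref{Xu}. For the lower bound on the total energy, assume $I\cap N_{T_0}\neq\emptyset$ and fix a smooth field $Y$, compactly supported in $N_{T_0}$, with $\int_I\partial_\alpha Y^\alpha=1$. The function $Q(s)=\int_{-1}^s\max(f,0)$ is Lipschitz and $Q(1)>0$, so \eqref{main} gives
\[
Q(1)-C\sqrt\e\le\int Q(u)\,\partial_\alpha Y^\alpha\le C\int_{N_{T_0}}|f(u)||Du|\le C\int_{N_{T_0}}\Big(\e|Du|^2+\frac1\e F(u)\Big).
\]
\end{remark}

\section{Proof of Proposition \ref{P.dist}}\label{S:dist}

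\subsection{construction of $d$}
Fix $T_1\in(T_0,T^*)$ and let $\Gamma_1=\Gamma\cap N_{T_1}$. Since $I$ is bounded, $\overline\Gamma_1$ is a compact subset of $\Gamma$. The map
\[
\Phi(y,s)=\exp_y(s\nu(y)),\qquad y\in\Gamma,
\]
has invertible differential at $s=0$, because $\nu$ is transverse to $\Gamma$. By the tubular neighborhood theorem, for small $\rho$ it maps a neighborhood of $\overline\Gamma_1\times[-3\rho,3\rho]$ diffeomorphically onto an open subset of $N_{T^*}$, with $\Phi(y,s)\in\Gamma$ only for $s=0$. Then $\Phi(y,s)\in I$ exactly when $s>0$. After decreasing $\rho$, the time coordinates of $y$ and $\Phi(y,s)$ differ by less than $T_1-T_0$ on $\overline\Gamma_1\times[-3\rho,3\rho]$. Define
\[
N'=\Phi\big(\Gamma_1\times(-3\rho,3\rho)\big),\qquad d(\Phi(y,s))=s .
\]
The set in \eqref{compact} equals $\Phi(\overline\Gamma_1\times[-2\rho,2\rho])\cap\overline N_{T_0}$, so it is compact. Any neighborhood of $\Gamma$ contains $\Phi(\overline\Gamma_1\times[-r,r])$ for some $r>0$, and $|d|>r$ outside it.

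\subsection{the eikonal equation}
The curves $s\mapsto\Phi(y,s)$ are geodesics, so $\ip{\Phi_s}{\Phi_s}=1$. If $y^a$ is a local coordinate on $\Gamma$, then
\[
\partial_s\ip{\Phi_s}{\Phi_{y^a}}=\tfrac12\,\partial_{y^a}\ip{\Phi_s}{\Phi_s}=0 .
\]
As $\ip{\Phi_s}{\Phi_{y^a}}$ vanishes at $s=0$, it vanishes identically. Hence $\nabla d=\Phi_s$, and $d$ solves \eqref{eik}.

Let $\tilde d$ be any smooth solution of \eqref{eik} in $N'$. Then $\nabla\tilde d=\nu$ on $\Gamma_1$, and $\nabla_{\nabla\tilde d}\nabla\tilde d=\frac12\nabla\ip{\nabla\tilde d}{\nabla\tilde d}=0$. So the integral curve of $\nabla\tilde d$ through $y\in\Gamma_1$ is the geodesic $\Phi(y,\cdot)$, and $\tilde d$ increases along it at unit rate. Thus $\tilde d=d$.

\subsection{mean curvature}
On $\Gamma_1$ we have $\nabla d=\nu$ and $\nabla_\nu\nabla d=0$. So $\divf\nabla d=\divf_\Gamma\nu=\kappa$ there, by \eqref{pmc}. The function $(\divf\nabla d-\kappa)\circ\Phi$ is therefore zero at $s=0$. It extends smoothly to a neighborhood of the compact set $\overline\Gamma_1\times[-3\rho,3\rho]$, and \eqref{lapd} follows. \qed

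\begin{thebibliography}{99}

\bibitem{bgp} C. B\"ar, N. Ginoux and F. Pf\"affle, \emph{Wave equations on Lorentzian manifolds and quantization}, European Mathematical Society, 2007.

\bibitem{bno} G. Bellettini, M. Novaga and G. Orlandi, \emph{Time-like minimal submanifolds as singular limits of nonlinear wave equations}, Physica D \textbf{239} (2010), 335--339.

\bibitem{bog} E. B. Bogomol'nyi, \emph{The stability of classical solutions}, Soviet J. Nuclear Phys. \textbf{24} (1976), 449--454.

\bibitem{col} S. Coleman, \emph{Fate of the false vacuum: semiclassical theory}, Phys. Rev. D \textbf{15} (1977), 2929--2936.

\bibitem{djm} M. del Pino, R. L. Jerrard and M. Musso, \emph{Interface dynamics in semilinear wave equations}, Comm. Math. Phys. \textbf{373} (2020), 971--1009.

\bibitem{ej} M. El Smaily and R. L. Jerrard, \emph{A refined description of evolving interfaces in certain nonlinear wave equations}, arXiv:1708.06804.

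\bibitem{fh} J. Fischer and S. Hensel, \emph{Weak-strong uniqueness for the Navier--Stokes equation for two fluids with surface tension}, Arch. Ration. Mech. Anal. \textbf{236} (2020), 967--1087.

\bibitem{fls} J. Fischer, T. Laux and T. M. Simon, \emph{Convergence rates of the Allen--Cahn equation to mean curvature flow: a short proof based on relative entropies}, SIAM J. Math. Anal. \textbf{52} (2020), 6222--6233.

\bibitem{gj} B. Galv\~ao-Sousa and R. L. Jerrard, \emph{Accelerating fronts in semilinear wave equations}, arXiv:1301.5609.

\bibitem{he} S. W. Hawking and G. F. R. Ellis, \emph{The large scale structure of space-time}, Cambridge University Press, 1973.

\bibitem{j} R. L. Jerrard, \emph{Defects in semilinear wave equations and timelike minimal surfaces in Minkowski space}, Anal. PDE \textbf{4} (2011), 285--340.

\bibitem{js} R. L. Jerrard and D. Smets, \emph{On the motion of a curve by its binormal curvature}, J. Eur. Math. Soc. \textbf{17} (2015), 1487--1515.

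\bibitem{mm} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) \textbf{14} (1977), 285--299.

\bibitem{neu} J. C. Neu, \emph{Kinks and the minimal surface equation in Minkowski space}, Physica D \textbf{43} (1990), 421--434.

\end{thebibliography}

\end{document}
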